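\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\calQ{{\mathcal Q}}
\def\CY{Calabi--Yau\ }
\def\vol{{\rm vol}}
\def\Effb{\overline{\rm Eff}}
\def\NEb{\overline{\rm NE}}

\begin{document}

\title[Calabi--Yau threefolds with Picard number two]{A short proof of
boundedness for Calabi--Yau threefolds with Picard number two and given
cubic and linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson proved that the simply connected Calabi--Yau threefolds of Picard
number two with given cup-product cubic form and given second Chern class form
a bounded family. We give a short proof. An inequality for irreducible surfaces
bounds the extremal curve classes from below, and this lets us write down
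finitely many divisor classes of which one must be ample. The argument treats
all binary cubics at once, never deforms the threefold, and makes the theorem
effective.
\end{abstract}

\maketitle

\section*{Introduction}

By a \CY threefold we mean a simply connected smooth complex projective
threefold $X$ with trivial canonical bundle. Its Picard group is the lattice
$H^2(X,\Z)$, whose rank we denote by $\rho$. This lattice carries a cubic form
$D\mapsto D^3$ and a linear form $D\mapsto c_2\cdot D$. Together with
$H^3(X,\Z)$, they leave only finitely many choices for the underlying smooth
manifold \cite{Wall, Sull}.

Wilson \cite{WilBd} asked whether the two forms alone confine $X$ to a bounded
family, and his main theorem \cite[Theorem 0.3]{WilBd} says that they do when
$\rho=2$. The case $\rho=3$ is studied in \cite{WilCY3, WilTop}. Recent
preprints of Li \cite{Li1, Li2} prove finiteness of deformation types for all
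$\rho\ge3$. They refer to Wilson for $\rho=2$, and his appears to be the only
existing proof in that case.

Fix a lattice $\Lambda$ with a cubic form and a linear form $c_2$. We say that
$X$ \emph{has the given forms} if $H^2(X,\Z)$ has been identified with
$\Lambda$ so as to preserve both. We prove Wilson's theorem in the following
sharper version.

\begin{thm}\label{main}
Suppose that $\rho=2$. There is a finite subset of $\Lambda$, computable from
the cubic and linear forms, which contains an ample class for every \CY
threefold with the given forms. In particular these threefolds form a bounded
family.
\end{thm}

\begin{cor}\label{betti}
When $\rho=2$, an upper bound for $b_3(X)$ can be computed from the cubic and
linear forms.
\end{cor}

The bound obtained from \cite{WilBd} is not effective, as is noted in the
introduction to \cite{WilTop}.

Wilson's proof looks for a big movable class on a general deformation of $X$,
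and then recovers $X$ by flopping in families. The search runs through three
types of cubic and three configurations of non-movable surfaces. It needs a
local analysis of the singularities created by flops, and a separate treatment
of fibre spaces which rests on Alexeev's boundedness theorem for surfaces.

Here we bound the walls of the ample cone of $X$ itself, and none of those steps
is required. If $\eta$ is the primitive curve class defining a birational
contraction of $X$, then
$$(c_2+\eta)\cdot E\ge-17$$
for every irreducible surface $E$ (Section 2). The ample cone lies in one of
finitely many sectors $P$ determined by the cubic, and every class in $P$ is
big (Section 3). A class $D\in P$ beyond the wall $\eta=0$ is therefore the sum
of a class on the wall and a multiple $aE$ of a single surface. The integrality
of $E$ bounds $a$ above, and so $\eta\cdot D$ is bounded below. Only finitely
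many walls can then separate a given class of $P$ from the ample cone, and the
theorem follows (Section 4).

We use no result of \cite{WilBd}, but several ideas come from there. These are
the control of flops by $c_2$, the lower bound for $c_2$ on surfaces, the cone
$P$, and the use of the continuity of volume to show that $P$ consists of big
classes. The integrality argument of Section 4 has a counterpart for rational
linear forms in \cite[\S4]{Li1}. The new step is the uniform bound on walls,
Proposition \ref{walls}.

The last section, which is not needed for Theorem \ref{main}, applies the same
inequality in higher Picard number. An integral class is \emph{mobile} if its
linear system is non-empty and has no fixed component.

\begin{thm}\label{mobile}
For any $\rho$, there is a finite subset of $\Lambda$ which contains an ample
class for every \CY threefold with the given forms on which each irreducible
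surface has a mobile multiple.
\end{thm}

This recovers \cite[Theorem 0.1]{WilBd} for threefolds general in moduli, the
case to which the proof there is reduced. We do not reprove that reduction.
Theorem \ref{main} has no generality assumption.

\section{Preliminaries}

We list the standard results that will be used. In this section and the next,
$X$ is a \CY threefold of any Picard number. A \emph{surface} on $X$ is always
reduced and irreducible. Curve classes are regarded as linear forms on
$H^2(X,\R)$, so that the closed cone of curves $\NEb(X)$ is dual to the nef
cone.

The pseudo-effective cone $\Effb(X)$ is the closed convex cone generated by the
surfaces, and it contains no line. The volume function is continuous and
homogeneous of degree three. It is positive exactly on the interior of
$\Effb(X)$, the cone of big classes \cite[\S2.2]{Laz}. The Riemann--Roch theorem
reads
$$\chi(\O_X(D))=\tfrac16D^3+\tfrac1{12}c_2\cdot D.$$
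The linear form $c_2$ is non-negative on nef classes \cite{Miy}. It is not
identically zero, since otherwise the Ricci-flat metric of \cite{Yau} would be
flat, which is impossible on a compact simply connected manifold.

Suppose that a surface $E$ is negative on an extremal ray of $\NEb(X)$; such a
ray exists whenever $E$ is not nef. By the cone and contraction theorems for
$(X,\varepsilon E)$ \cite[Theorem 3.7]{KM}, the ray is rational and defines a
primitive birational contraction whose exceptional locus lies in $E$. We call
the primitive integral linear form $\eta$ on such a ray an \emph{extremal
class}. In the terminology of \cite{WilKC}, the contraction has one of three
types.

\smallskip\noindent{\bf Type I.}
The contraction is small. Its flop $X'$ is again a (smooth) \CY threefold, and
there is no infinite sequence of flops in rays on which the successive
transforms of $E$ are negative (\cite{Koll}; \cite[6.14, 6.15, 6.19]{KM}). The
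transform $E'$ of $E$ satisfies
\begin{equation}\label{flop}
c_2(X')\cdot E'=c_2(X)\cdot E+2n\,(\eta\cdot E)
\end{equation}
for some positive integer $n$ \cite[formula (2.1.2)]{WilGW}.

\smallskip\noindent{\bf Type II.}
The surface $E$ is contracted to a point. Then $-E|_E$ is ample,
$\chi(\O_E)=1$ and $E^3\le9$ (\cite[Theorem 5.2]{GrDef}; \cite[\S2]{WilSD}).

\smallskip\noindent{\bf Type III.}
The surface $E$ is contracted to a curve $C$. Then $C$ is smooth and $E\to C$
is a conic bundle: each fibre is a smooth conic, a line pair or a double line
(\cite[Proposition 3.1]{WilSD}; \cite[Theorem 1.1]{GrPrim}).

\begin{lem}\label{ample}
A big class which is positive on every extremal class is ample.
\end{lem}

\begin{proof}
If $D$ is not ample, then by Kleiman's criterion it is non-positive on some
extremal ray of $\NEb(X)$. If $D$ is big, it is the sum of an ample class and
an effective real divisor, and a component of this divisor is negative on the
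ray.
\end{proof}

\section{Surfaces and the second Chern class}

We start with exceptional surfaces, and pass to all surfaces by flopping. The
values of the constants are unimportant. For Type II, and for Type III over a
rational curve, the sharper bound $c_2\cdot E\ge-6$ is in \cite[\S2]{WilBd}.
We give a direct calculation for Type III which allows any genus.

\begin{lem}\label{exceptional}
If the contraction of an extremal class $\eta$ contracts a surface $E$, then
$c_2\cdot E\ge-8$ and $\eta\cdot E\ge-9$.
\end{lem}

\begin{proof}
We have $K_E=E|_E$, and Riemann--Roch for $\O_X(-E)$ gives
\begin{equation}\label{RR}
c_2\cdot E=12\chi(\O_E)-2K_E^2.
\end{equation}
For Type II this is at least $-6$. Moreover $-E^2$ is an integral class on the
contracted ray, so it is a positive integer multiple of $\eta$. Hence
$\eta\cdot E\ge-E^3\ge-9$.

For Type III, the class of a fibre of $\pi:E\to C$ is a positive integer
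multiple of $\eta$, and so $\eta\cdot E\ge-2$. Put $\kappa=\deg K_C\ge-2$.
Since $-K_E$ restricts to $\O(1)$ on each conic, $V=\pi_*\O_E(-K_E)$ is a
vector bundle of rank three, and $E$ embeds in the bundle $W=\P(V)$ of
one-dimensional quotients. The equation of $E$ is a line subbundle
$\calQ\subset S^2V$. Set $v=\deg V$ and $q=\deg\calQ$, and let $\xi$ and $f$
be the tautological class and the fibre class on $W$. Then $E$ has class
$2\xi-qf$ in $W$, and $K_W\equiv-3\xi+(v+\kappa)f$. As $\xi|_E=-K_E$,
adjunction gives $q=v+\kappa$. Thus
$$K_E^2=\xi^2\cdot(2\xi-qf)=2v-q=q-2\kappa.$$
Also $\chi(\O_E)=\chi(\O_C)=-\kappa/2$, and (\ref{RR}) becomes
$$c_2\cdot E=-2\kappa-2q.$$

If the general conic is smooth, its discriminant is a non-zero map
$\calQ^3\to(\det V)^2$. Hence $3q\le2v$, that is $q\le-2\kappa$, and
$c_2\cdot E\ge2\kappa\ge-4$.

Otherwise the general conic is a line pair, since $E$ is reduced. Then
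$\calQ\subset S^2U$ for a subbundle $U\subset V$ of rank two, and the
discriminant $\calQ^2\to(\det U)^2$ is non-zero, so $q\le\deg U$. The section
$\Gamma=\P(V/U)$ therefore has
$$\xi\cdot\Gamma=v-\deg U\le v-q=-\kappa.$$
The equation of $E$ vanishes doubly along $\Gamma$, so the conormal sheaf of
$\Gamma$ in $E$ is its conormal bundle in $W$. This is then a rank two quotient
of the conormal bundle of $\Gamma$ in $X$, and the two bundles are isomorphic.
By adjunction $K_W\cdot\Gamma=K_X\cdot\Gamma=0$. This says that
$q=3\,\xi\cdot\Gamma\le-3\kappa$, and so $c_2\cdot E\ge4\kappa\ge-8$.
\end{proof}

\begin{prop}\label{surfaces}
For every surface $E$ and every extremal class $\eta$ on $X$,
$$c_2\cdot E\ge-8\qquad\text{and}\qquad(c_2+\eta)\cdot E\ge-17.$$
\end{prop}

\begin{proof}
After finitely many flops in rays on which it is negative, $E$ becomes either
nef or the exceptional surface of a primitive contraction. On that model
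$c_2\cdot E\ge-8$. By (\ref{flop}) each flop has decreased $c_2\cdot E$, which
proves the first inequality.

For the second we may assume that $\eta\cdot E<0$. If the contraction of $\eta$
is divisorial, we add the two inequalities of Lemma \ref{exceptional}. If it is
small, then (\ref{flop}) and the first inequality on the flop $X'$ give
$(c_2+\eta)\cdot E\ge c_2(X')\cdot E'\ge-8$.
\end{proof}

\section{The positive index cone}

We need a supply of big classes which can be read off from the cubic form. The
first lemma holds for any Picard number.

\begin{lem}\label{volume}
If $E$ is a surface with $E^2\cdot A>0$ for some ample divisor $A$, then
$\vol(E)\ge E^3$.
\end{lem}

\begin{proof}
For $k\ge2$, the line bundle $\O_E((1-k)E)$ has negative degree with respect to
$A$ and so has no sections. By duality on $E$, we have $H^2(\O_E(kE))=0$. The
sequence
$$0\to\O_X((k-1)E)\to\O_X(kE)\to\O_E(kE)\to0$$
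then shows that $h^2(\O_X(kE))\le h^2(\O_X(E))$ for all $k\ge1$. Therefore
$$h^0(\O_X(kE))\ge\chi(\O_X(kE))-h^2(\O_X(E))=\tfrac16k^3E^3+O(k).\qedhere$$
\end{proof}

From here to the end of Section 4 we assume that $\rho=2$. Following
\cite{WilBd}, the \emph{positive index cone} is the set of real classes $D$
such that $D^3>0$ and the quadratic form $G\mapsto D\cdot G^2$ has signature
$(1,1)$. Its connected components are finitely many open sectors, bounded by
rays on which the cubic or its Hessian vanishes. They are convex, since none
contains both $D$ and $-D$. By the Hodge index theorem one of them contains the
ample cone, and we call it $P$. The next statement is equivalent to
\cite[Proposition 5.1]{WilBd}.

\begin{prop}\label{big}
Every class in $P$ is big.
\end{prop}

\begin{proof}
Let $A$ be an ample divisor. We first check that $D^2\cdot A>0$ for all
$D\in P$. For $t\ge0$, put $D_t=D+tA\in P$ and $g(t)=(D_t^3)^{1/3}$. The
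signature condition at $D_t$ gives
$$g''(t)=2g(t)^{-5}\bigl((D_t^3)(D_t\cdot A^2)-(D_t^2\cdot A)^2\bigr)\le0.$$
Thus $g$ is concave. Since it tends to infinity, $D^2\cdot A=g(0)^2g'(0)>0$.

If the proposition fails, the connected set $P$ contains a point $D$ of the
boundary of $\Effb(X)$. An edge of this plane cone is a limit of generating
rays, so $D=\lim t_nE_n$ for some $t_n>0$ and some surfaces $E_n$, not
necessarily distinct. For large $n$ we have $E_n\in P$, and so
$\vol(E_n)\ge E_n^3$ by Lemma \ref{volume}. In the limit $\vol(D)\ge D^3>0$,
which is impossible on the boundary.
\end{proof}

\section{Proof of Theorem \ref{main}}

There are only finitely many sectors, so we may fix $P$ and consider the
threefolds $X$ with the given forms whose ample cone lies in $P$. If there are
any, then $c_2\ne0$, and $P$ has angle less than $\pi$ by Proposition
\ref{big}. Write
$$P=\{D\ :\ \beta_1\cdot D>0,\ \beta_2\cdot D>0\},$$
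where $\beta_1,\beta_2$ are real linear forms, possibly irrational.

The points of $\Lambda$ in the strip $-8\le c_2\le0$ lie in at most nine cosets
of the cyclic group $\Lambda\cap\ker c_2$. On each coset, the values of
$\beta_i$ are constant or form an arithmetic progression. Its positive values
on these points are therefore bounded away from zero. After rescaling
$\beta_1$ and $\beta_2$, we may assume for $E\in\Lambda$ and $i=1,2$ that
\begin{equation}\label{gap}
-8\le c_2\cdot E\le0\ \text{ and }\ \beta_i\cdot E>0
\quad\Longrightarrow\quad\beta_i\cdot E\ge1.
\end{equation}
For $D\in P$ we define a positive number, independent of $X$, by
$$\mu(D)=\max\{c_2\cdot D,\ \beta_1\cdot D,\ \beta_2\cdot D\}.$$

Note that if $\eta$ is an extremal class, then any $L\in P$ with
$\eta\cdot L=0$ is nef. Indeed the line $\eta=0$ contains an edge of the nef
cone by duality, and $-L$ is not nef because its cube is negative.

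\begin{prop}\label{walls}
For every extremal class $\eta$ on $X$ and every $D\in P$,
$$\eta\cdot D\ge-18\,\mu(D).$$
\end{prop}

\begin{proof}
We may assume that $\eta\cdot D<0$. The segment from an ample class to $D$
meets the line $\eta=0$ in a nef class $L\in P$. Order the rays of $\Effb(X)$
from one edge to the other, so that $L$ comes before $D$. Since $D$ is big by
Proposition \ref{big}, some surface $E$ comes strictly after $D$. Thus
$$D=bL+aE\qquad\text{with } a,b>0.$$
Let $\beta_i$ be the form which vanishes on the first edge of $P$. It is
positive on all later rays of $\Effb(X)$, and in particular on $L$ and $E$.
As $c_2\cdot L\ge0$, we get
$$c_2\cdot D\ge a\,(c_2\cdot E)\qquad\text{and}\qquad
\beta_i\cdot D\ge a\,(\beta_i\cdot E).$$
By Proposition \ref{surfaces} and (\ref{gap}), either $c_2\cdot E\ge1$ or
$\beta_i\cdot E\ge1$. Hence $a\le\mu(D)$. Using Proposition \ref{surfaces}
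again,
$$(c_2+\eta)\cdot D=b\,(c_2\cdot L)+a\,(c_2+\eta)\cdot E\ge-17\,\mu(D).$$
The result follows, since $c_2\cdot D\le\mu(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{betti}]
Choose linearly independent classes $D_1,D_2\in P\cap\Lambda$, and put
$D=D_1+D_2$. Let $S$ be the set of integral linear forms $\eta$ which are
positive somewhere on $P$ and satisfy
$$\eta\cdot D_1\ge-18\,\mu(D_1),\qquad \eta\cdot D_2\ge-18\,\mu(D_2),\qquad
\eta\cdot(D_1+D_2)\le0.$$
These inequalities define a triangle, so $S$ is finite. For each $\eta\in S$,
choose $N_\eta\in P\cap\Lambda$ with $\eta\cdot N_\eta>0$ and an integer
$k_\eta>18\,\mu(N_\eta)$, and set
$$L_\eta=(\eta\cdot N_\eta)D-(\eta\cdot D)N_\eta,\qquad
H_\eta=N_\eta+k_\eta L_\eta.$$
Both classes lie in $P\cap\Lambda$, and $\eta\cdot L_\eta=0$. None of these
choices involves $X$. We claim that on each $X$, either $D$ or one of the
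$H_\eta$ is ample.

All these classes are big by Proposition \ref{big}. If $D$ is not ample, Lemma
\ref{ample} gives an extremal class $\eta$ with $\eta\cdot D\le0$, and
$\eta\in S$ by Proposition \ref{walls}. Then $L_\eta$ is nef and
$\eta\cdot H_\eta>0$. If there is a second extremal class $\eta'$, it is
linearly independent of $\eta$, so the integer $\eta'\cdot L_\eta$ is positive.
Proposition \ref{walls} now gives
$$\eta'\cdot H_\eta\ge-18\,\mu(N_\eta)+k_\eta>0.$$
Thus $H_\eta$ is ample by Lemma \ref{ample}, as claimed.

The edges of $P$ are zeros of the cubic or of its Hessian, so the $\beta_i$ may
be taken with real algebraic coefficients. The rescaling in (\ref{gap}) and all
the later choices can then be made by a finite computation.

Finally, if $H$ is ample on a \CY threefold, then $10H$ is very ample
\cite{OP}, and its Hilbert polynomial is determined by $H^3$ and $c_2\cdot H$.
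Our threefolds therefore occur in finitely many Hilbert schemes, and so form a
bounded family. The corollary follows because the absolute value of the Euler
number $e(X)=6-b_3(X)$ is at most an explicit multiple of $H^3$ \cite{KW}.
\end{proof}

\section{Proof of Theorem \ref{mobile}}

Now let $\rho$ be arbitrary, and suppose that every surface on $X$ has a mobile
multiple. A big integral class $D$ then has a multiple of the form $A+G$, with
$A$ very ample and $G$ mobile. Hence $D^2\cdot A>0$, and by Bertini's theorem
arbitrarily large multiples of $D$ are classes of surfaces. Applying Lemma
\ref{volume} and Proposition \ref{surfaces} to these surfaces, we obtain
\begin{equation}\label{both}
\vol(D)\ge D^3\qquad\text{and}\qquad(c_2+\eta)\cdot D\ge0
\end{equation}
for every extremal class $\eta$. By continuity, (\ref{both}) holds on all of
$\Effb(X)$.

Let $Q$ be the connected component of $\{D^3>0\}$ containing the ample cone. By
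the first inequality, $Q$ does not meet the boundary of $\Effb(X)$, and so it
consists of big classes. A semi-algebraic set has finitely many components, so
we may fix $Q$. Let $Q^\vee$ be the closed cone of linear forms which are
non-negative on $Q$. Then $Q^\vee\subset\NEb(X)$, and by the second inequality
every extremal class lies in the countable set
$$\Sigma=\{\eta\in{\rm Hom}(\Lambda,\Z)\ :\ c_2+\eta\in Q^\vee\}.$$

If the theorem fails, there is a sequence of such threefolds $X_n$, with the
same $Q$, such that each class of $\Lambda$ is ample on only finitely many
$X_n$. Passing to a diagonal subsequence, we may assume that each
$\eta\in\Sigma$ is extremal either on almost all the $X_n$ or on only finitely
many. Let $\Sigma_\infty$ consist of the classes of the first kind.

Fix a norm, and let $T$ be the set of unit vectors which lie in $Q^\vee$ or on
the ray of a class in $\Sigma_\infty$. For non-zero $\eta\in\Sigma$, the vector
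$\eta/|\eta|$ is within distance $|c_2|/|\eta|$ of $Q^\vee$, and so $T$ is
compact. Every finite subset of $T$ lies in $\NEb(X_n)$ for large $n$. The
convex hull of $T$, which is compact, therefore does not contain the origin.
Hence there exist $H\in\Lambda$ and $\delta>0$ with $\gamma\cdot H\ge\delta$
for all $\gamma\in T$.

The class $H$ is big on every $X_n$, since $Q^\vee$ contains the dual cone of
$\Effb(X_n)$. For $\eta\in\Sigma$ we have
$(c_2+\eta)\cdot H\ge\delta\,|c_2+\eta|$, so only finitely many
$\eta\in\Sigma$ satisfy $\eta\cdot H\le0$. None of these lies in
$\Sigma_\infty$, and so none is extremal on $X_n$ for large $n$. By Lemma
\ref{ample}, $H$ is ample on almost all the $X_n$, a contradiction. \qed

\end{document}
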